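# Solution and Certification of Non-Gaussian Magnon Dynamics in a Long-Range XY Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent trapped-ion experiment detected non-Gaussian magnon dynamics through violations of Wick's theorem and proposed it as a route to quantum advantage. Such violations can also arise from classical noise, and they do not determine the cost of classical simulation. Here we solve the single-mode $XY$ model of that experiment for a large spin number $N$, with inhomogeneous couplings and any fixed magnon density away from half filling. On the hopping timescale we obtain the many-body state in closed form with error $O(N^{-1/2})$. We also determine all few-spin correlations for times longer by a factor $\sqrt N$. We then show that the dynamics violates a calibration-free inequality obeyed by every mixture of Gaussian states. The violation stays finite as $N$ grows and needs only global rotations and site-resolved readout. Finally, we prove that on the hopping timescale the full measurement statistics can be sampled classically in polynomial time.

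---

Quantum simulators that are too large for tomography are usually studied through correlation functions. In a Gaussian state, Wick's theorem reduces all of them to means and covariances, so its failure can reveal interactions between excitations [1]. For spins, the Gaussian reference is supplied by the Holstein-Primakoff (HP) transformation [2]. However, a statistical mixture of Gaussian states generally violates Wick's theorem too. Such a mixture keeps a positive Wigner function, which is the basis of efficient classical methods [3,4]. One should therefore ask separately when Wick's theorem fails, when a positive phase-space description fails, and when classical simulation fails.

Guo *et al.* [5] recently addressed the first question with 200 ions coupled through one phonon mode. At high magnon density, their two-spin and four-spin correlations departed at certain times from the Gaussian predictions. Their test needs no calibration of the Hamiltonian, but their analytic theory covers only the Gaussian regime. To our knowledge, no controlled solution of the other regime exists. Non-Gaussian collective states have been studied for nearly uniform couplings [6] and for central-spin systems [7]. Permutation symmetry allows efficient simulation when the spins fall into a bounded number of equivalent classes [8,9], but a generic phonon mode has no such symmetry. Without it, one has mean-field solutions [10] and cluster expansions [9,11], which apply at times of order one in units of the collective coupling. For mean-field Bose gases, expansions of the state to all orders have errors that grow exponentially in time [12], and a recent Gaussian approximation holds for times much shorter than $\sqrt N$ [13]. The hopping time of Ref. [5] is of order $\sqrt N$.

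Here we answer all three questions on this timescale for the ideal model at large $N$. We derive the state and identify the parameter that controls the crossover. We compute the few-spin correlations, and then replace the Wick test by one that also excludes classical mixtures. Finally we give a classical sampling algorithm for the non-Gaussian regime. All results are analytic and are proved in the Supplemental Material.

Write $X_f=\sum_i f_i\sigma_i^x$ and $Y_f=\sum_i f_i\sigma_i^y$ for a real vector $f$. With a constant added, the Hamiltonian of Ref. [5] is

$$H=\lambda+\lambda\sum_{i<j}u_iu_j(\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y)=\frac\lambda2\left(X_u^2+Y_u^2\right).\tag{1}$$

We take $\lambda>0$, as the other sign follows by complex conjugation. The initial state $|\theta\rangle$ has every spin along $(s,0,c)$, where $s=\sin\theta$ and $c=\cos\theta$. With $m_k=\sum_iu_i^k$, we assume

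$$m_2=1,\qquad |u_i|\le\Lambda/\sqrt N,\qquad |m_1|\le\Lambda,\qquad 0<\theta<\pi/2.\tag{2}$$

Thus the mode is extended and has a small overlap with the uniform vector. Under uniform illumination, $m_1=0$ for every mode except the center-of-mass mode. The $u_i$ are otherwise arbitrary, and $\theta>\pi/2$ follows by a spin flip. The hopping rate of Ref. [5] is $g=(\lambda/N)\sum_i|u_i|(1-u_i^2)^{1/2}$, which is of order $\lambda/\sqrt N$. Below, $T$ is any fixed number, and constants may depend on $\Lambda$, $\theta$ and $T$ but not on $N$.

We attach a boson $a_i$ to each spin, counting flips away from the *initial* direction. Let $\Pi$ map the occupations 0 and 1 to the two spin states and annihilate higher occupations. Define $a_f=\sum_if_ia_i$, $x_f=a_f+a_f^\dagger$ and $p_f=-i(a_f-a_f^\dagger)$. Two modes matter: a bright mode $b$ with number $\hat n=b^\dagger b$, and a dark mode with unit vector $w\perp u$,

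$$b=\frac{sm_1+cx_u+ip_u}{2\sqrt c},\qquad w_i=\frac{u_i^2-m_3u_i}{\Delta},\qquad\Delta=\sqrt{m_4-m_3^2}.\tag{3}$$

Our first result is that, for all $0\le\lambda t\le T\sqrt N$,

$$\left\|e^{-iHt}|\theta\rangle-\Pi|\Psi(t)\rangle\right\|\le\frac C{\sqrt N},\qquad|\Psi(t)\rangle=e^{-i(2\hat n+1)(\omega t-\kappa x_w)}|\mathrm{vac}\rangle,\tag{4}$$

where

$$\omega=\lambda\left(c+s^2m_1m_3/c\right),\qquad\kappa=\lambda t\,\Delta\sin\theta.\tag{5}$$

As in partially polarized nuclear ensembles [14], the frequency of the bright mode is set by the weighted polarization $\sum_iu_i^2\sigma_i^z$. Its quantum fluctuations couple $\hat n$ to the dark mode, in the form known from radiation pressure [15]. The conserved number $\hat n$ has the distribution

$$P_n=\frac{2\sqrt c}{1+c}\,e^{-m_1^2(1-c)/(2c)}\,\frac{\tan^{2n}(\theta/2)}{n!}\,\mathrm{He}_n^2\!\left(\frac{m_1}{\sqrt c}\right),\tag{6}$$

where $\mathrm{He}_n$ is the probabilists' Hermite polynomial.

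The crossover is governed by $\kappa$. Up to errors $O(N^{-1/2})$ at fixed $k$,

$$\langle X_u+iY_u\rangle=sm_1e^{-2i\omega t-2\kappa^2},\qquad\langle e^{ikY_w}\rangle=e^{-k^2/2}\sum_nP_ne^{2ik\kappa(2n+1)}.\tag{7}$$

The periodic motion predicted by the Gaussian theory therefore collapses. Meanwhile the distribution of $Y_w$ splits into peaks of unit width and spacing $4\kappa$, one for each magnon number. Its cumulant of order $\ell\ge3$ is $(4\kappa)^\ell$ times that of $P_n$, so the limiting state is non-Gaussian for every $\kappa>0$. Since $\Delta\ge|1-m_1m_3|/\sqrt N$ and $g\le\lambda/\sqrt N$, we have $\kappa\ge|1-m_1m_3|\,gt\sin\theta$. At $t=3$ ms in Ref. [5], $gt\sin\theta$ is about $0.24$ for the weak excitation and $1.07$ for the strong one.

Next we turn to few-spin correlations, the quantities measured in Ref. [5]. At fixed $gt$, a cumulant of $\ell\ge2$ distinct spins is $O(N^{-\ell/2})$. The violation of Wick's theorem by four spins is then only $O(N^{-3/2})$, and a finite signal requires longer times. Let the unit vectors $\mathbf S_i(\tau)$ start at $(s,0,c)$ and obey

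$$\frac{d\mathbf S_i}{d\tau}=2\left(u_i^2\,\hat{\mathbf z}+\frac{u_i}c\,\mathbf M\right)\times\mathbf S_i,\qquad\mathbf M=\sum_ju_j^3\,(S_j^x,S_j^y,0).\tag{8}$$

Our second result is that, for any fixed number of distinct spins,

$$\left\langle\sigma_{i_1}^{\alpha_1}\cdots\sigma_{i_\ell}^{\alpha_\ell}\right\rangle=\sum_nP_n\prod_{j=1}^\ell S_{i_j}^{\alpha_j}\big((2n+1)\lambda t\big)+o(1)\tag{9}$$

as $N\to\infty$, uniformly in the sites and in $0\le\lambda t\le TN$. A single classical trajectory is thus traversed at quantized speeds, as happens for the Landau levels of sub-Laplacians [16].

For example, suppose the $u_i$ come in pairs of opposite sign. Then $\mathbf M=0$ and $S_i^x=s\cos(2u_i^2\tau)$. Take four spins with equal $u_i^2$ of order $1/N$. Their $X$-basis correlation minus its Wick value tends to

$$-\frac{\sin^8\theta}{2(1+\cos^2\theta)^2}\tag{10}$$

at $\lambda u_i^2t=\pi/8$, and to zero at twice that time. The steep dependence on density, and the recovery after a violation, agree qualitatively with Ref. [5]. However, Eq. (9) describes a classical mixture of product states. In this limit no test on a fixed number of spins can distinguish the dynamics from classical shot-to-shot noise.

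Collective observables can make this distinction. We adapt the Gaussian-window test of Wigner negativity from homodyne detection [17]. Fix real weights $v_i$ and a point $(x_0,y_0)$. In each shot, draw a centered Gaussian vector $\mathbf k=(k_1,k_2)$ and measure all spins along its direction in the $XY$ plane. This gives a value of $k_1X_v+k_2Y_v$, and hence an estimate of

$$\mathcal W=\mathbb E_{\mathbf k}\left\langle\cos\left[k_1(X_v-x_0)+k_2(Y_v-y_0)\right]\right\rangle.\tag{11}$$

Suppose the measured values are projections of one joint probability distribution for $(X_v,Y_v)$. Averaging over $\mathbf k$ turns the cosine into a positive Gaussian, so $\mathcal W\ge0$. This inequality holds for every Gaussian state in the lowest-order HP description, for every mixture of such states, and for every ensemble of classical spin vectors as used in truncated Wigner sampling. It assumes correct measurement directions, but nothing about the Hamiltonian, the preparation or the noise. In addition, every separable state of the actual spins obeys $\mathcal W\ge-\frac12\mathbb E|\mathbf k|^3\sum_i|v_i|^3$.

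Now choose $v=u+\sqrt c\,w/2$, $x_0=s\sqrt c\sum_iw_i/2$ and $y_0=\sqrt c\,\eta$, with $\eta$ a free parameter. Let $k_1$ and $k_2$ be independent with variances $4/[c(2-c^2)]$ and $4/c$, and draw the evolution time uniformly from $[t,t+\pi/\omega]$. Our third result is that, for $\lambda t\le T\sqrt N$,

$$\mathcal W=\frac{\sqrt{2-c^2}}6\sum_nP_n\left(-\frac13\right)^nL_n\!\left(\frac{4R_n^2}3\right)e^{-R_n^2/3}+O(N^{-1/2}),\tag{12}$$

where $R_n=(2n+1)\kappa-\eta$ and $L_n$ is the Laguerre polynomial. For every $\theta$ and $m_1$ in Eq. (2), a suitable $\eta$ makes the sum negative once $\kappa$ exceeds a threshold independent of $N$. For instance, $\theta=\pi/4$, $m_1=2$, $\kappa=2$ and $\eta=6$ give $\mathcal W\to-0.025$. Each shot returns a number in $[-1,1]$, so by Hoeffding's inequality the number of shots needed does not grow with $N$. The separable bound is $-O(N^{-1/2})$, so at large $N$ the same data also certify entanglement.

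Finally we consider the cost of classical simulation. Equation (4) can be corrected to any order, and the corrected state lies in an explicit subspace of polynomial dimension. This gives our fourth result. For every fixed $\alpha$ and all $\lambda t\le T\sqrt N$, a classical algorithm samples the outcomes of all $N$ spins, in any product basis, within total variation distance $O(N^{-\alpha})$. It uses $\mathrm{poly}(N)$ arithmetic operations, and it comes with a computable error bound at any finite $N$.

In summary, on the hopping timescale the single-mode $XY$ model violates Wick's theorem and escapes every positive phase-space description, yet it admits no superpolynomial quantum advantage at these accuracies. Its non-Gaussian regime can therefore be both certified and checked classically. Our estimates are asymptotic: we have not evaluated their constants, the degree of the polynomial may be large, and corrections at $N=200$ may be substantial. Decoherence leaves the inequality $\mathcal W\ge0$ valid but can remove the violation. A search for quantum advantage would have to relax our conditions, for example through several phonon modes, half filling, a macroscopic bright amplitude, or sampling at longer times.

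---

# Supplemental Material

## I. Bosonic Representation

We set $\lambda=1$, $\epsilon=N^{-1/2}$ and $\psi(t)=e^{-iHt}|\theta\rangle$. "Bounded" always means bounded independently of $N$. Equation (2) gives $|m_3|\le\Lambda\epsilon$ and $\Delta\le\Lambda\epsilon$. Since $\Delta\sum_iw_i=1-m_1m_3$, the Cauchy-Schwarz inequality gives $\Delta\ge\epsilon|1-m_1m_3|$. We take $N$ large enough that $\Delta\ge\epsilon/2$.

Introduce tilted Pauli operators by $\sigma^x=c\tilde\sigma^x+s\tilde\sigma^z$, $\sigma^y=\tilde\sigma^y$ and $\sigma^z=c\tilde\sigma^z-s\tilde\sigma^x$. The Dyson-Maleev identities [18] are

$$\tilde\sigma_i^-\Pi=\Pi a_i^\dagger,\qquad\tilde\sigma_i^+\Pi=\Pi(a_i-a_i^\dagger a_i^2),\qquad\tilde\sigma_i^z\Pi=\Pi(1-2a_i^\dagger a_i).$$

They are exact, as one checks on each number state. With $D_f=\sum_if_ia_i^\dagger a_i$ and $F_f=\sum_if_ia_i^\dagger a_i^2$, they give

$$X_f\Pi=\Pi\Big(s\sum_if_i+cx_f-2sD_f-cF_f\Big),\qquad Y_f\Pi=\Pi\,(p_f+iF_f).\tag{S1}$$

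We need a class of vectors on which $D_f$ and $F_f$ are small. Call $f$ a *profile* if $f_i=\epsilon\,q(u_i/\epsilon)$ for a real polynomial $q$ of bounded degree and bounded coefficients. Profiles have entries $O(\epsilon)$ and bounded norm. Both $u$ and $w$ are profiles. If $f$ and $f'$ are profiles, so is the entrywise product $ff'/\epsilon$.

Call a vector *regular* if it is a sum of boundedly many terms $a_{f_1}^\dagger\cdots a_{f_l}^\dagger\Xi$. Here $l$ is bounded, the $f_j$ are profiles, and $\Xi$ occupies only the modes $u$ and $w$, with bounded norm and each moment of the boson number bounded. Regular vectors have bounded norm.

We may expand the profiles in monomials and absorb their components along $u$ and $w$ into $\Xi$. A regular vector is then a finite list of two-mode vectors, and a two-mode unitary acts on each entry separately. In particular, integrating a uniformly regular family over a bounded interval preserves regularity.

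Using $[a_i,a_f^\dagger]=f_i$ and $a_i\Xi=(u_ia_u+w_ia_w)\Xi$, we obtain for any regular $\Phi$

$$a_i\Phi=\sum_\mu f_i^\mu\,\Phi_\mu,\tag{S2}$$

with boundedly many profiles $f^\mu$ and regular vectors $\Phi_\mu$ that do not depend on $i$. Applying this once or twice gives

$$D_f\Phi=\sum_\mu a^\dagger_{ff^\mu}\Phi_\mu,\qquad F_f\Phi=\sum_{\mu\nu}a^\dagger_{ff^\mu f^{\mu\nu}}\Phi_{\mu\nu}.$$

Hence, for a profile $f$, the operators $a_f$, $a_f^\dagger$, $D_f/\epsilon$ and $F_f/\epsilon^2$ preserve regularity. They act on the list through polynomials of degree at most three in the two-mode ladder operators.

Finally, $1-\Pi^\dagger\Pi\le\sum_ia_i^{\dagger2}a_i^2$, and Eq. (S2) gives $\|a_i^2\Phi\|=O(\epsilon^2)$. Therefore

$$\|(1-\Pi^\dagger\Pi)\Phi\|=O(\epsilon).\tag{S3}$$

## II. Effective Hamiltonian and Error Bound

By Eq. (S1), $H\Pi=\Pi\mathcal H$ with $\mathcal H=\sum_{l=0}^4\epsilon^l\mathcal H_l$, where each $\mathcal H_l$ preserves regularity. With $\tilde x=b+b^\dagger$ and $\tilde p=-i(b-b^\dagger)$, the first two terms are

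$$\mathcal H_0=c(2\hat n+1),\qquad\epsilon\mathcal H_1=-s\sqrt c\,\{\tilde x,D_u\}.$$

The operators $V_l(t)=e^{i\mathcal H_0t}\mathcal H_le^{-i\mathcal H_0t}$ have period $\pi/c$. An overline denotes the average over this period.

To find $Z=\overline{V_1}$, we use $u_i^2=m_3u_i+\Delta w_i$ to write

$$D_u=\frac{m_3}4(x_u^2+p_u^2-2)+\frac\Delta2(x_ux_w+p_up_w)+D',$$

where $D'$ involves only modes orthogonal to $u$. Substitute $x_u=\tilde x/\sqrt c-sm_1/c$ and $p_u=\sqrt c\,\tilde p$. Terms of odd degree in $(\tilde x,\tilde p)$ average to zero, as does $\{\tilde x,\tilde p\}$, while $\tilde x^2$ averages to $2\hat n+1$. This leaves

$$\epsilon Z=(2\hat n+1)\left(s^2m_1m_3/c-s\Delta x_w\right).\tag{S4}$$

Both $e^{-i\mathcal H_0t}$ and $e^{-iZ\tau}$ commute with $\hat n$ and $x_w$. The first also commutes with $p_w$, and the second shifts $p_w$ by a bounded multiple of $\tau(2\hat n+1)$. The moments of $\hat n+x_w^2+p_w^2$ and those of the two-mode boson number bound each other. So both unitaries preserve regularity, for all $t$ and for $|\tau|\le T$.

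We now apply the method of two timescales [19]. We seek regular vectors $\phi_j(t,\tau)$, periodic in $t$ and with regular $\tau$ derivatives, such that $\phi=\sum_j\epsilon^j\phi_j(t,\epsilon t)$ solves $i\dot\phi=\sum_{l\ge1}\epsilon^lV_l\phi$ order by order. With $\phi_j=0$ for $j<0$, this requires

$$i\partial_t\phi_j=\Gamma_j\equiv\sum_{l=1}^4V_l\phi_{j-l}-i\partial_\tau\phi_{j-1}.\tag{S5}$$

Take $\phi_0=e^{-iZ\tau}|\mathrm{vac}\rangle$, so that $\overline{\Gamma_1}=0$. Suppose that $\phi_0,\dots,\phi_{j-1}$ are known and $\overline{\Gamma_j}=0$. Then $\phi_j'=-i\int_0^t\Gamma_j\,dt'$ is periodic, and $\phi_j=\phi_j'+\xi_j(\tau)$ solves Eq. (S5) for any $\xi_j$. The next condition, $\overline{\Gamma_{j+1}}=0$, reads

$$i\partial_\tau\xi_j=Z\xi_j+\zeta_j,\qquad\zeta_j=\overline{V_1\phi_j'-i\partial_\tau\phi_j'+\textstyle\sum_{l\ge2}V_l\phi_{j+1-l}}.$$

Here $\zeta_j$ is known and regular. So $\xi_j=-i\int_0^\tau e^{-iZ(\tau-\tau')}\zeta_j(\tau')\,d\tau'$ is a regular solution with regular derivatives. This completes the induction.

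For fixed $K\ge1$, let $\Phi_K(t)=e^{-i\mathcal H_0t}\sum_{j\le K}\epsilon^j\phi_j(t,\epsilon t)$. Then $\Phi_K(0)=|\mathrm{vac}\rangle$ and $(i\,d/dt-\mathcal H)\Phi_K=O(\epsilon^{K+1})$. Although $\mathcal H$ is not Hermitian, $e^{iHt}$ is unitary and $\|\Pi\|=1$. Integrating the derivative of $e^{iHt}\Pi\Phi_K$ thus gives

$$\|\psi(t)-\Pi\Phi_K(t)\|\le C_K\,\epsilon^K,\qquad0\le t\le T/\epsilon.\tag{S6}$$

By Eq. (S4), $\Phi_K=\Psi+O(\epsilon)$. This proves Eq. (4).

For Eq. (6), let $|n\rangle$ be the number states of $b$, with all modes orthogonal to $u$ empty, and let $r=\tan^2(\theta/2)$. The condition $a_u|\mathrm{vac}\rangle=0$ becomes $(b+rb^\dagger-m_1\sqrt{r/c})|\mathrm{vac}\rangle=0$. Hence

$$|\mathrm{vac}\rangle\propto e^{m_1\sqrt{r/c}\,b^\dagger-rb^{\dagger2}/2}|0\rangle=\sum_n\frac{r^{n/2}}{\sqrt{n!}}\,\mathrm{He}_n\!\left(\frac{m_1}{\sqrt c}\right)|n\rangle.$$

Mehler's formula, $\sum_nr^n\mathrm{He}_n^2(y)/n!=(1-r^2)^{-1/2}e^{y^2r/(1+r)}$, fixes the normalization.

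Next we transfer the result to observables. A product of $\ell$ operators of the form $X_f-s\sum_if_i$ or $Y_f$, with $f$ a profile, has norm $O(\epsilon^{-\ell})$. Use Eq. (S6) with $K=\ell+1$, followed by Eqs. (S1) and (S3). Up to $O(\epsilon)$, the expectation value equals that of the corresponding product of $cx_f$ and $p_f$ in $\Psi$.

For characteristic functions, let $f$ be a bounded combination of $u$ and $w$. Put $U=k_1(X_f-s\sum_if_i)+k_2Y_f$ and $U_0=k_1cx_f+k_2p_f$. For $0\le y\le1$, the unitary $e^{iyU_0}$ displaces the two modes by $O(|\mathbf k|)$. By Sec. I, the $y$ derivative of $e^{-iyU}\Pi e^{iyU_0}\Psi$ then has norm at most $C\epsilon(1+|\mathbf k|)^4$. With Eqs. (4) and (S3), this gives

$$\left|\langle\psi|e^{iU}|\psi\rangle-\langle\Psi|e^{iU_0}|\Psi\rangle\right|\le C\epsilon(1+|\mathbf k|)^4.\tag{S7}$$

The unitary in Eq. (4) maps $b\to e^{-2i(\omega t-\kappa x_w)}b$ and $p_w\to p_w+2\kappa(2\hat n+1)$. Equation (7) and the cumulants of $Y_w$ follow.

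Finally, consider $\ell$ distinct spins. A Pauli operator minus its initial mean is a combination of $\tilde\sigma^+$, $\tilde\sigma^-$ and $\tilde\sigma^-\tilde\sigma^+$. For a set $I$ of sites, Eq. (S2) gives

$$\Big\|\prod_{i\in I}\tilde\sigma_i^+\,\Pi\Phi_K\Big\|\le\Big\|\prod_{i\in I}a_i\,\Phi_K\Big\|=O(\epsilon^{|I|}).$$

With $K=\ell$, the product of $\ell$ such shifted Pauli operators therefore has expectation $O(\epsilon^\ell)$. The same bound follows for the cumulant when $\ell\ge2$. The four-spin Wick violation consists of terms containing a third or fourth cumulant, so it is $O(\epsilon^3)$.

## III. Few-spin Correlations at Long Times

In this section we prove Eq. (9) by averaging over the fast oscillation and then using Pickl's counting method [20]. Define $B=\sum_iu_i\sigma_i^+$, $B_3=\sum_iu_i^3\sigma_i^+$ and $Q=\sum_iu_i^2\sigma_i^z$. They obey

$$[B,B^\dagger]=Q,\qquad[B,Q]=-2B_3,\qquad H=2B^\dagger B+Q,\qquad[H,B]=-2QB+2B_3.$$

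Fix $n$, and let $\psi_n(t)$ be the evolution of the normalized vector $\Pi|n\rangle$. Expectation values refer to this state. Since $|n\rangle$ is regular, we have at all times

$$\|(H-E)\psi_n\|=O(\epsilon),\qquad E=c(2n+1).\tag{S8}$$

Thus $B^\dagger B\psi_n$ and $BB^\dagger\psi_n$ are bounded. Also $\|Q\|\le1$, so $\|B\phi\|^2$ and $\|B^\dagger\phi\|^2$ differ by at most $\|\phi\|^2$ for any $\phi$. It follows that every product of at most two factors $B$ or $B^\dagger$ is bounded on $\psi_n$.

Call $\sum_jA_j$ an *average* if $A_j$ acts on site $j$ and has norm $O(\epsilon^2)$. Examples are $Q$ and $B_3/\epsilon$. Call an operator *slow* if it is a sum of boundedly many products $h(Q)A^{(1)}\cdots A^{(l)}$ of bounded length. Here $h$ is a fixed smooth function with compact support in $(0,\infty)$. The other factors are averages, except that one may be a bounded single-site operator. Coefficients may change in time at a rate $O(\epsilon^2)$. If $G$ is slow, so is $G/Q$, obtained by replacing $h(Q)$ with $h(Q)/Q$.

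Writing $h$ as a Fourier integral gives $[A,h(Q)]=h'(Q)[A,Q]+O(\|[[A,Q],Q]\|)$ for any $A$. The factors of a slow operator can therefore be reordered at a cost $O(\epsilon^2)$. Moreover, in operator norm,

$$\begin{aligned}
[B,G]&=\epsilon\,\delta_+G+O(\epsilon^3),\qquad[B^\dagger,G]=\epsilon\,\delta_-G+O(\epsilon^3),\\
[Q,G]&=\epsilon^2(\delta_+\delta_--\delta_-\delta_+)G+O(\epsilon^4).
\end{aligned}\tag{S9}$$

Here $\delta_+$ and $\delta_-$ act as $[B,\cdot]/\epsilon$ and $[B^\dagger,\cdot]/\epsilon$ on averages and single-site operators. They extend to slow operators by the product and chain rules. The last relation follows from the Jacobi identity on each factor.

Write $R\simeq R'$ if $\int_0^t\langle R-R'\rangle\,dt'=O(\epsilon)$ for all $t\le T/\epsilon^2$. Terms with expectation $O(\epsilon^3)$ can then be dropped. By the Heisenberg equation, $[H,R]\simeq0$ whenever $\langle R\rangle=O(\epsilon)$ and $\langle\partial_tR\rangle=O(\epsilon^3)$. We will repeatedly use

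$$[H,G]=2B^\dagger[B,G]+2[B^\dagger,G]B+[Q,G].\tag{S10}$$

Let $G$ be slow and $G'=G/Q$. Equations (S9) and (S10), with $\|B\|\le1/\epsilon$, give $[H,G']=2\epsilon(B^\dagger\delta_+G'+B\,\delta_-G')+O(\epsilon^2)$. Also $[H,B^2]=-4QB^2+8B_3B$. Hence $\langle[H,G'B^2]\rangle=-4\langle GB^2\rangle+O(\epsilon)$, and so

$$\epsilon^2GB^2\simeq0.\tag{S11}$$

Next,

$$0\simeq\epsilon[H,G'B]=2\epsilon B^\dagger[B,G']B+2\epsilon[B^\dagger,G']B^2+\epsilon[Q,G']B-2\epsilon G'QB-\epsilon^2G'\delta_+Q.$$

By Eqs. (S8) and (S9), the first term on the right is equivalent to $\epsilon^2(\delta_+G')(E-Q)$. The second drops out by Eq. (S11), and the third has expectation $O(\epsilon^3)$. We obtain the following relation, together with its adjoint:

$$2\epsilon GB\simeq\epsilon^2\left[E\,\delta_+(G/Q)-\delta_+G\right],\qquad2\epsilon B^\dagger G\simeq-\epsilon^2\left[E\,\delta_-(G/Q)-\delta_-G\right].$$

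Apply these to $\delta_-G$ and $\delta_+G$ in Eq. (S10). The terms without $E$ cancel $[Q,G]$, and we are left with

$$\begin{aligned}
[H,G]&\simeq\epsilon^2E\left[\delta_+\frac{\delta_-G}Q-\delta_-\frac{\delta_+G}Q\right]\\
&\simeq\frac EQ[Q,G]+\frac{2\epsilon E}{Q^2}\left(B_3\,\delta_-G+B_3^\dagger\,\delta_+G\right).
\end{aligned}\tag{S12}$$

Now evaluate the solution of Eq. (8) at $\tau=(2n+1)t$. It changes at a rate $O(\epsilon^2)$. It also keeps $\sum_ju_j^2S_j^z=c$, because the derivative of this sum is proportional to $(\mathbf M\times\mathbf M)_z=0$.

Choose a smooth function $0\le\chi\le1$, supported in $[c/2,3c/2]$ and equal to one near $c$. Put $G_i=\chi(Q)\,\mathbf S_i\cdot\boldsymbol\sigma_i$ and $\hat{\mathbf M}=\sum_ju_j^3(\sigma_j^x,\sigma_j^y,0)$. The terms containing $\chi'$ cancel in Eq. (S12), which gives

$$\partial_tG_i+i[H,G_i]\simeq2E\chi(Q)\left\{\left[u_i^2\Big(\frac1c-\frac1Q\Big)\hat{\mathbf z}+u_i\Big(\frac{\mathbf M}{c^2}-\frac{\hat{\mathbf M}}{Q^2}\Big)\right]\times\mathbf S_i\right\}\cdot\boldsymbol\sigma_i.\tag{S13}$$

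The right side is a sum of terms $\epsilon^2h(Q)A\sigma_i^\perp$ with bounded coefficients. Here $\sigma_i^\perp$ is a spin component orthogonal to $\mathbf S_i$. The average $A$ is either $Q-c$ or a component of $(\hat{\mathbf M}-\mathbf M)/\epsilon$. In both cases we can choose its terms $A_j$ to have zero mean in the spin state along $\mathbf S_j$.

Define the projectors $\nu_j=(1-\mathbf S_j\cdot\boldsymbol\sigma_j)/2$ and let $\gamma(t)=\max_j\langle\nu_j\rangle$. Then $A=A_-+A_-^\dagger$ with $A_-=\sum_j(1-\nu_j/2)A_j\nu_j$. We have $\|A_-\psi_n\|\le C\sqrt\gamma$ and $[A_-,A_-^\dagger]=O(\epsilon^2)$, so

$$\|A\psi_n\|^2\le C(\gamma+\epsilon^2).$$

Since $\sigma_i^\perp=\nu_i\sigma_i^\perp+\sigma_i^\perp\nu_i$, reordering and the Cauchy-Schwarz inequality bound the expectation of the right side of Eq. (S13) by $C\epsilon^2(\gamma+\epsilon^2)$.

The identity $1-G_i-\nu_i=(1-\chi)(1-\nu_i)+\chi\nu_i$, with $[\chi,\nu_i]=O(\epsilon^2)$, shows that $\langle\nu_i\rangle\le\mathrm{Re}\langle1-G_i\rangle+O(\epsilon^2)$. At $t=0$, Eq. (S2) gives $\gamma=O(\epsilon^2)$. Since $1-\chi(Q)\le C(Q-c)^2$, the initial value of $\langle1-G_i\rangle$ is also $O(\epsilon^2)$. Integrating Eq. (S13) therefore yields

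$$\gamma(t)\le C\epsilon+C\epsilon^2\int_0^t\gamma(t')\,dt'.$$

By Grönwall's inequality, $\gamma=O(\epsilon)$ for $t\le T/\epsilon^2$. In $\psi_n$, any $\ell$ spins thus have fidelity at least $1-\ell\gamma$ with the product state along the $\mathbf S_i$.

It remains to sum over $n$. Truncating $|\mathrm{vac}\rangle$ at $n\le n_0$ costs at most $(\sum_{n>n_0}P_n)^{1/2}$ in norm, which tends to zero uniformly in $N$ and $t$. For a product $R$ of $\ell$ Pauli operators, Eq. (S10) gives $\langle\psi_m|[H,R]|\psi_n\rangle=O(\epsilon)$. By Eq. (S8), $\langle\psi_m|R|\psi_n\rangle=O(\epsilon)$ for $m\ne n$. Taking $N\to\infty$ and then $n_0\to\infty$ proves Eq. (9).

In the example of the main text, $m_1=0$ and only even $n$ occur. At $u_i^2t=\pi/8$ we have $S_i^x=(-1)^{n/2}s/\sqrt2$, and Mehler's formula gives $\sum_n(-1)^{n/2}P_n=[(1-r^2)/(1+r^2)]^{1/2}$. The Wick value is the sum of the three pairings minus twice the product of the four means. The violation is therefore

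$$\frac{s^4}4\left[1-3+2\Big(\frac{1-r^2}{1+r^2}\Big)^2\right]=-\frac{s^8}{2(1+c^2)^2},$$

which is Eq. (10). At $u_i^2t=\pi/4$, $S_i^x$ vanishes for every $n$. Note that the four-spin expansion printed in the Supplemental Material of Ref. [5] differs from the standard Wick value used here, by three times the sum of the paired covariances.

## IV. Evaluation of the Witness

Over the interval $[t,t+\pi/\omega]$, the parameter $\kappa$ changes by $O(\epsilon)$. Up to this error, the time average removes all coherences of $\Psi$ between different $n$. The component with number $n$ has $p_w$ displaced by $2\kappa(2n+1)$.

In Eq. (S7), $X_u$ and $Y_u$ correspond to $\sqrt c\,\tilde x$ and $\sqrt c\,\tilde p$. We also have $\langle n|e^{i(k_1\tilde x+k_2\tilde p)}|n\rangle=L_n(|\mathbf k|^2)e^{-|\mathbf k|^2/2}$. The characteristic function of $(X_v-x_0,Y_v-y_0)$ is therefore

$$\sum_nP_n\,L_n(c|\mathbf k|^2)\exp\left[-\frac{c|\mathbf k|^2}2-\frac c8(c^2k_1^2+k_2^2)+i\sqrt c\,k_2R_n\right],$$

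with an error whose average over $\mathbf k$ is $O(\epsilon)$. Multiply by the Gaussian density of $\mathbf k$ and substitute $\mathbf q=\sqrt c\,\mathbf k$. This gives

$$\mathcal W=\frac{\sqrt{2-c^2}}4\sum_nP_nI_n(R_n)+O(\epsilon),\qquad I_n(R)=\int\frac{d^2q}{2\pi}\,L_n(|\mathbf q|^2)\,e^{-3|\mathbf q|^2/4+iq_2R}.$$

The generating function $\sum_nL_n(x)y^n=(1-y)^{-1}e^{-xy/(1-y)}$ yields

$$\sum_nI_n(R)\,y^n=\frac2{3+y}\,e^{-R^2(1-y)/(3+y)}.$$

Comparing with the same generating function at $-y/3$, we find $I_n(R)=\frac23(-\frac13)^nL_n(4R^2/3)e^{-R^2/3}$. This proves Eq. (12).

To see that the sum can be made negative, note that $|L_n(x)|\le e^{x/2}$ implies $|I_n|\le2$. Also $I_n(R)\to0$ as $|R|\to\infty$. If one $R_n$ is held fixed as $\kappa$ grows, only its term survives. The choices $R_1=0$ and $R_2^2=3/2$ give the limits

$$-\frac{\sqrt{2-c^2}}{18}\,P_1\qquad\text{and}\qquad-\frac{\sqrt{2-c^2}}{54\sqrt e}\,P_2.$$

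Since $P_1\propto m_1^2$ and $P_2\propto(m_1^2-c)^2$, at least one limit is strictly negative, uniformly for $|m_1|\le\Lambda$.

In the example of the main text, $(P_0,P_1,P_2)\approx(0.430,0.418,0.137)$. The first three terms of the sum in Eq. (12) are $0.002$, $-0.139$ and $0.014$. By $|L_n(x)|\le(1+x)^n$, the others total less than $10^{-4}$. The prefactor is $0.204$, which gives $-0.025$.

For the separable bound, it suffices by linearity to consider a product state. Let $\mathbf e_i$ be the $XY$ projection of the Bloch vector of spin $i$. Replace each spin by an independent planar Gaussian vector with mean $\mathbf e_i$ and covariance $\mathbb 1-\mathbf e_i\mathbf e_i^T$. Along any direction, this vector has the same first and second moments as the outcome $\pm1$, and its third absolute moment is at most $\sqrt3$.

By Taylor's theorem, the corresponding factors of the two characteristic functions differ by at most $(1+\sqrt3)|\mathbf k|^3|v_i|^3/6$. Their products then differ by at most $\frac12|\mathbf k|^3\sum_i|v_i|^3$. The Gaussian vectors give $\mathcal W\ge0$, and the bound follows.

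## V. Classical Sampling Algorithm

Fix $K$, and let $d\ge2$ bound the degrees of the profiles in $\Phi_K$. This number depends only on $K$. Put $\Sigma_j=\sum_iu_i^j\tilde\sigma_i^-$, and let $\mathcal V$ be the span of the vectors $\Sigma_0^{n_0}\cdots\Sigma_d^{n_d}|\theta\rangle$. These vanish when the total degree exceeds $N$, so $\dim\mathcal V\le(N+1)^{d+1}$. By the Dyson-Maleev identities, $\Pi\Phi_K(t)$ lies in $\mathcal V$.

Up to normalization, the spanning vectors are the coefficients of the polynomial

$$e^{\sum_jy_j\Sigma_j}|\theta\rangle=\prod_{i=1}^N\Big(1+\tilde\sigma_i^-\sum_{j=0}^dy_ju_i^j\Big)|\theta\rangle.$$

Let $\mathcal V_l$ be the corresponding space for the first $l$ spins. It obeys the same dimension bound, and $\mathcal V_{l+1}\subseteq\mathcal V_l\otimes\mathbb C^2$. Orthogonalizing site by site therefore gives an orthonormal basis of $\mathcal V$ as matrix product states with bond dimension at most $(N+1)^{d+1}$.

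Both $H$ and $H^2$ are matrix product operators of bounded bond dimension. Their matrix elements in this basis thus take polynomially many operations to compute [21]. Let $\mathcal P$ project onto $\mathcal V$. The algorithm exponentiates a matrix of polynomial size and norm to obtain $\tilde\psi(t)=e^{-i\mathcal PH\mathcal Pt}|\theta\rangle$. It then samples this matrix product state one spin at a time in the required product basis.

The error analysis is the standard one for a projected evolution [22]. We have

$$i\frac d{dt}(\mathcal P\psi-\tilde\psi)=\mathcal PH\mathcal P(\mathcal P\psi-\tilde\psi)+\mathcal PH(1-\mathcal P)\psi.$$

Using $\|H\|\le N$, $t\le T\sqrt N$ and Eq. (S6), we obtain

$$\|\psi(t)-\tilde\psi(t)\|\le(1+t\|H\|)\sup_{t'\le t}\|(1-\mathcal P)\psi(t')\|=O(\epsilon^{K-3}).$$

This norm bounds the total variation distance of any measurement, so $K\ge2\alpha+3$ gives the accuracy stated in the main text. Finally, differentiating $e^{iHt}\tilde\psi$ gives

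$$\|\psi(t)-\tilde\psi(t)\|\le\int_0^t\left(\langle\tilde\psi|H^2|\tilde\psi\rangle-\|\mathcal PH\tilde\psi\|^2\right)^{1/2}dt'.$$

The right side is computable and contains no unknown constants. It holds for every $N$, $t$ and $d$.
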